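\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\stI}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\stII}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Convex position and neighborliness of random walks in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n$ be a random walk in $\R^d$ whose increments belong to any given affine hyperplane with probability zero. We find for how long all points of the walk remain vertices of their convex hull. With probability tending to one as $d\to\infty$, this property is lost at time
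$$\exp\bigl(d/e+O(\sqrt{d\log d})\bigr).$$
The result is uniform over all distributions of increments and needs neither symmetry nor moments. More generally, for $k=o(d/\log d)$ the convex hull ceases to be $k$-neighborly at time $\exp((1+o(1))d/(ek))$. The lower bounds on these times follow from known formulas for expected numbers of faces. Our contribution is the matching upper bounds, which rest on a distribution-free second moment estimate.

By a separate argument we also show that the Donoho--Tanner bound $d/(2e\log(N/d))$ on the neighborliness of Gaussian polytopes is asymptotically sharp.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Motivation}
Consider a random walk $S_n=X_1+\dots+X_n$ in $\R^d$, $d\ge2$, started at $S_0=0$, and put $C_n:=\conv(S_0,\dots,S_n)$. Our only hypothesis on the i.i.d.\ increments is
\begin{equation}\label{H}
\P(X_1\in h)=0\quad\text{for every affine hyperplane } h\subset\R^d. \tag{H}
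\end{equation}
It implies that, almost surely, the sums of the increments over any $d$ disjoint non-empty finite sets of indices are linearly independent. In particular, any $d+1$ points of the walk are affinely independent.

Vysotsky and Zaporozhets~\cite{VZ} studied the probability that the starting point is a vertex of $C_n$, that is, has not been absorbed by the convex hull of the other points. For symmetric planar walks they showed that this probability does not depend on the law of $X_1$. With Kabluchko, they later obtained distribution-free formulas for absorption by symmetric walks in every dimension~\cite{KVZ1}, and for the expected numbers of faces of $C_n$ under \eqref{H} alone~\cite{KVZ2}.

These formulas locate two phase transitions as $d\to\infty$. The starting point of a symmetric walk is absorbed when $\log n$ passes $2d$; see~\cite{KVZ1}, and Eldan~\cite{Eldan} and Tikhomirov and Youssef~\cite{TY} for earlier bounds. A point $S_j$ with a uniformly chosen index $j$ is absorbed when $\log n$ passes $d$; see Kabluchko and Marynych~\cite{KM}. Both statements concern one point at a time, so a first moment computation settles them.

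We ask when the \emph{first} point is absorbed. In other words, for how long is the walk in convex position? Here the first moment answers only half of the question. The expected number of absorbed points becomes large near $\log n=d/e$, but this could be caused by rare trajectories on which a great many points are absorbed together. The events for different points are strongly dependent, and no exact formula describes this dependence. It is therefore not evident that there is a threshold common to all walks.

The same difficulty arises for faces of higher dimension. Call $C_n$ \emph{$k$-neighborly} if any $k$ of the points $S_0,\dots,S_n$ form the vertex set of a face. Convex position is the case $k=1$. In the terminology of Donoho and Tanner~\cite{DT05,DT09}, the \emph{weak} threshold is where a typical $k$-tuple stops being a face, and the \emph{strong} threshold is where the first $k$-tuple does. Strong thresholds are usually bounded from one side only, by the expected number of lost faces.

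\subsection{First results}
We show that for random walks this bound is sharp, whatever the distribution of the increments. Throughout, $C$ denotes an absolute constant whose value may change from line to line.

\begin{theo}\label{main}
Let $1\le k\le d/2$ and $n>d$, and assume that \eqref{H} holds.
\begin{enumerate}
\item If $\displaystyle \log n\le \frac{d}{ek}-1$, then $C_n$ is $k$-neighborly with probability at least $1-d^{-1/2}$.
\item If $\displaystyle \log n\ge \frac{d}{ek}+C\sqrt{\frac{d\log d}{k}}+C\log d$, then $C_n$ is $k$-neighborly with probability at most $C/d$.
\end{enumerate}
\end{theo}

Part~1 is a union bound based on~\cite{KVZ2}. Bounds of this kind are due to Kabluchko and Marynych~\cite{KM}, and we include the short proof for completeness. The new statement is Part~2.

Once lost, $k$-neighborliness is never regained. Let $N_k$ be the first $n>d$ for which $C_n$ is not $k$-neighborly, and let $\nu(C_n)$ be the largest $k$ for which it is (zero if there is no such $k$). The next two statements follow at once from Theorem~\ref{main}. In both, $d\to\infty$ and the law of the increments may depend on $d$ arbitrarily, subject to \eqref{H}.

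\begin{cor}\label{cor time}
With probability tending to one,
$$|\log N_1-d/e|\le C\sqrt{d\log d}.$$
If $k=o(d/\log d)$, then $(ek/d)\log N_k\to1$ in probability.
\end{cor}

\begin{cor}\label{cor nu}
If $\log n/\log d\to\infty$ and $\log n=o(d)$, then
$$\nu(C_n)\cdot\frac{e\log n}{d}\to1\quad\text{in probability}.$$
If $(\log n)/d\to\gamma\in(0,\infty)$ and $1/(e\gamma)$ is not an integer, then $\nu(C_n)=\lfloor 1/(e\gamma)\rfloor$ with probability tending to one.
\end{cor}

Thus the first point, a typical point and (for symmetric walks) the starting point are absorbed at times about $e^{d/e}$, $e^{d}$ and $e^{2d}$, respectively. We do not claim that the error term in Theorem~\ref{main} is optimal. When $n$ grows only polynomially in $d$, the theorem does not give the exact asymptotics of $\nu(C_n)$.

\subsection{Further results and references}
The neighborliness of randomly projected simplexes was studied by Vershik and Sporyshev~\cite{VS} and by Donoho and Tanner~\cite{DT05,DT09}, who related it to sparse recovery. Theorem~\ref{gauss} below shows that the constant $2e$ in the asymptotic strong threshold of~\cite{DT09} cannot be improved. We are not aware of an earlier proof of this converse.

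Recent work on absorption probabilities includes the wall-crossing method of Kabluchko and Tarasov~\cite{KT} and the results of Bolotin and Zaporozhets~\cite{BZ}, which require neither symmetry nor general position. These papers concern the absorption of a prescribed point.

Our proof uses two classical devices. One is the cyclic permutation argument of Baxter~\cite{Baxter} and Barndorff-Nielsen and Baxter~\cite{BNB}, together with the path transformation from~\cite[Proposition~1]{VZ}. The other is the multiscale second moment method, in which the first level of a tree is given up to gain independence; see Kistler~\cite{Kistler}. The new ingredient is Proposition~\ref{count}. It bounds a conditional expectation by a quantity that does not depend on the conditioning, and this excludes clustering for all distributions at once.

\subsection{Structure of the paper}
Section~\ref{tool} introduces the objects that we count and states Proposition~\ref{count}. Section~\ref{geometry} deals with Gaussian projections of simplexes. The combinatorial lemmas are in Section~\ref{comb}, and the theorems are proved in Section~\ref{proofs}. An anti-concentration estimate of a more analytic nature is proved in the Appendix.

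\section{The main tool}\label{tool}

We will disprove neighborliness by the following criterion.

\begin{lem}\label{ascents}
Let $k\le d$. Suppose that $\sum_{t=1}^n\xi_tX_t=0$ for a non-zero $\xi\in\R^n$, and that the sequence $0,\xi_1,\dots,\xi_n,0$ increases at no more than $k$ places. Then $C_n$ is not $k$-neighborly.
\end{lem}

\begin{proof}
Put $\xi_0=\xi_{n+1}=0$ and $c_t:=\xi_t-\xi_{t+1}$ for $0\le t\le n$. Then $c\neq0$, $\sum c_t=0$ and $\sum c_tS_t=0$. Take a set $I$ of $k$ indices containing all $t$ with $c_t<0$. If the points $S_t$, $t\in I$, formed the vertex set of a face, some affine function $\phi$ would vanish at these points and be positive at the others. The equality $\sum c_t\phi(S_t)=0$ would force $c_t=0$ outside $I$, contradicting the affine independence of $S_t$, $t\in I$.
\end{proof}

Such vectors $\xi$ are too numerous to be counted directly. We select extreme ones with the help of two auxiliary coordinates.

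Let $\pi:\R^{d+2}\to\R^d$ be the projection onto the first $d$ coordinates. Fix a non-empty finite set $\cL\subset\{2,3,\dots\}$, an integer $m\ge(d+1)\max\cL$, a finite set $\cI$, and positive integers $q_\iota$, $\iota\in\cI$, whose sum is $d+1$. Put
\begin{equation}\label{w}
\Lambda:=\sum_{\ell\in\cL}\frac1\ell,\qquad w_\iota:=\frac{\Lambda^{q_\iota}}{q_\iota!}.
\end{equation}
A \emph{system} $y$ is a family of \emph{paths} indexed by $\cI$. Each path is a sequence of steps $y^\iota_1,\dots,y^\iota_m\in\R^{d+2}$, with partial sums $s^\iota_0=0,s_1^\iota,\dots,s_m^\iota$. The system is \emph{generic} if the sums over any $d+2$ disjoint non-empty sets of its steps are linearly independent, and so are the images under $\pi$ of any $d$ such sums.

Choose a \emph{mark} $J_\iota\in\{0,\dots,m\}$ in each path. A \emph{certificate} for $(y,J)$ consists of the following data. First, in each path there are times
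$$0\le t^\iota_0<t^\iota_1<\dots<t^\iota_{q_\iota}\le m$$
with consecutive differences in $\cL$, one of which equals the mark: $J_\iota=t^\iota_{p_\iota}$. The sets of steps between consecutive times are the \emph{blocks}, so there are $d+1$ blocks in total. The steps before $t_0^\iota$ and after $t^\iota_{q_\iota}$ form the \emph{left} and the \emph{right remainder} of the path. We write $y_B$ for the sum over a block $B$ and put $Y_B:=\pi y_B$. Second, there are unit vectors $u\in\R^{d+2}$ and $x=(x_B)\in\R^{d+1}$ such that
\begin{equation}\label{dep}
\sum_B x_BY_B=0
\end{equation}
and the following holds in every path (we drop the index $\iota$):
\begin{itemize}
\item[(C1)] $\langle u,s_t-s_J\rangle\le0$ for all $t$, with equality exactly for $t\in\{t_0,\dots,t_q\}$;
\item[(C2)] the coefficients of the blocks, listed from left to right, satisfy
$$0>x_1>\dots>x_p,\qquad x_{p+1}>\dots>x_q>0 .$$
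\end{itemize}
Either chain in (C2) may be empty. This condition says that the coefficients increase only at the mark. Denote the number of certificates by $W(y,J)$.

\begin{prop}\label{count}
Split $\cI$ into disjoint, possibly empty, sets $\cI_0$ and $\cI_1$. Let $y$ be an almost surely generic random system. Assume that the paths in $\cI_0$ are deterministic, and that the joint law of the paths in $\cI_1$ does not change when the steps of any one of them are permuted. Then, for any fixed marks on $\cI_0$,
$$\sum_{(J_\iota)_{\iota\in\cI_1}}\E\, W(y,J)\le4\prod_{\iota\in\cI_1}w_\iota .$$
Equality holds if $\cI_0=\varnothing$.
\end{prop}

The equality will give the first moment of the number of certificates. The inequality will give the second moment, with $\cI_0$ being the part of the walk that two certificates have in common.

\section{Applications of Gaussian convex hulls to geometry}\label{geometry}

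In this section $X_1,X_2,\dots$ are independent standard Gaussian vectors in $\R^d$, and $A$ denotes the matrix with these columns.

\subsection{Canonical orthoschemes}
As observed in~\cite{VZ}, the hull $C_n$ is the image under $A$ of the canonical orthoscheme
$$T_n=\{\xi\in\R^n:\ 1\ge\xi_1\ge\dots\ge\xi_n\ge0\}.$$
The kernel of $A$ is a uniformly distributed subspace. Hence Corollary~\ref{cor nu} describes a random $d$-dimensional projection of $T_n$. When $\log d\ll\log n\ll d$, the projection preserves all faces with at most $(1-\eps)d/(e\log n)$ vertices, and it loses some face with at most $(1+\eps)d/(e\log n)$ vertices.

\subsection{Regular simplexes}
For the regular simplex, the image is the Gaussian polytope $P_N:=\conv(X_1,\dots,X_N)$. Let
\begin{equation}\label{regime}
d\to\infty,\qquad N/d\to\infty,\qquad \log N=o(d).
\end{equation}
Donoho and Tanner~\cite{DT09} proved that if $k\le(1-\eps)d/(2e\log(N/d))$, then with probability tending to one $P_N$ is $k$-neighborly and every $k$-sparse vector $z\in\R^N$ is recovered from $Az$ by $\ell^1$-minimization. Their proof bounds the expected number of lost faces. The converse is as follows.

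\begin{theo}\label{gauss}
Assume \eqref{regime}, fix $\eps>0$, and let
$$k\ge(1+\eps)\frac{d}{2e\log(N/d)}.$$
With probability tending to one, there is a non-zero $c\in\R^N$ with at most $k$ negative coordinates such that $Ac=0$ and $\sum c_i=0$.
\end{theo}

For $k\le d$, such a vector prevents $P_N$ from being $k$-neighborly, as in Lemma~\ref{ascents}. Its positive and negative parts satisfy $Ac^+=Ac^-$ and $\|c^+\|_1=\|c^-\|_1$. So the $k$-sparse vector $c^-$ is not the unique minimizer of the $\ell^1$-norm given $Ac^-$. Together with~\cite{DT09}, this gives
$$\nu(P_N)\sim\frac{d}{2e\log(N/d)}\quad\text{in probability},$$
with the same threshold for uniform recovery by $\ell^1$-minimization. In the range $\log d\ll\log N\ll d$, the orthoscheme is therefore twice as neighborly under random projection as the regular simplex.

\section{Combinatorial arguments}\label{comb}

We keep the notation of Proposition~\ref{count}, with the marks on $\cI_0$ fixed.

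A \emph{frame} assigns to each path $\iota\in\cI_1$ a sequence of lengths $\ell_1,\dots,\ell_{q_\iota}\in\cL$. The first $\ell_1$ steps of the path, the next $\ell_2$ steps, and so on, are its \emph{standard blocks}. The steps that follow them are its \emph{standard remainder}. A \emph{rearrangement} $\rho$ of the frame does the following in each path of $\cI_1$:
\begin{enumerate}
\item it shifts the steps of each standard block cyclically;
\item it puts the blocks in some order;
\item it cuts the standard remainder into two consecutive, possibly empty, parts and moves the first part in front of the blocks;
\item it chooses one of the $q_\iota+1$ endpoints of the blocks as the mark.
\end{enumerate}
The result is a permuted system $\rho y$, together with times $t(\rho)$ and marks $J(\rho)$ on $\cI_1$.

Each admissible choice of times and marks on $\cI_1$ arises from exactly $\prod_{\iota\in\cI_1}q_\iota!\,\ell_1\cdots\ell_{q_\iota}$ pairs of a frame and a rearrangement. Indeed, the orders of the blocks and the cyclic shifts are free, and everything else is then determined. Since $\rho y$ has the same law as $y$, for any non-negative measurable $\Psi$ we obtain
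\begin{equation}\label{average}
\sum_{t,J}\E\,\Psi(y,t,J)=\Bigl(\prod_{\iota\in\cI_1}w_\iota\Bigr)\,\E^*\sum_\rho\Psi\bigl(\rho y,t(\rho),J(\rho)\bigr).
\end{equation}
Here, under $\P^*$, the frame is random and independent of $y$, and its lengths are i.i.d.\ with
\begin{equation}\label{lengths}
\P^*(\ell=j)=\frac1{\Lambda j},\qquad j\in\cL.
\end{equation}

Now fix a generic system and a frame. A \emph{completion} is a choice of times in the paths of $\cI_0$, and of unit vectors $u$ and $x$, such that:
\begin{itemize}
\item $u$ is orthogonal to the sums over all standard blocks;
\item \eqref{dep} holds, with the sum taken over the standard blocks and the blocks in $\cI_0$;
\item (C1) and (C2) hold in the paths of $\cI_0$.
\end{itemize}

\begin{lem}\label{one}
For each completion, exactly one rearrangement makes (C1) and (C2) hold in the paths of $\cI_1$, the coefficients $x_B$ being moved together with their blocks.
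\end{lem}

\begin{proof}
The vector $u$ is orthogonal to the sums over all $d+1$ blocks. By genericity, it is not orthogonal to the sum over any non-empty proper subset of a block, or over any non-empty subset of a standard remainder. Call $\langle u,\cdot\rangle$ the height.

Within a standard block, the total height is zero and the partial sums have otherwise distinct heights. Exactly one cyclic shift makes all the intermediate heights negative, namely the one starting at the highest point. The partial sums of the standard remainder have distinct heights too. Since the blocks have zero total height, (C1) holds if and only if we use these cyclic shifts and cut the remainder at its highest point. The order of the blocks and the mark are irrelevant for (C1).

The numbers $x_B$ are non-zero and distinct. Otherwise, deleting one block or merging two blocks in \eqref{dep} would give a linear dependence between $d$ projected sums. Hence exactly one order of the blocks and one mark satisfy (C2).
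\end{proof}

\begin{lem}\label{two}
There are exactly four completions if $\cI_0=\varnothing$, and at most two otherwise.
\end{lem}

\begin{proof}
If $\cI_0=\varnothing$, genericity determines each of $u$ and $x$ up to sign.

Let $\cI_0\ne\varnothing$. Denote by $V$ the linear span of the sums over the standard blocks. Let $\cK\subset\R^{d+2}$ be the convex cone generated by $V$ and all the vectors $s^\iota_t-s^\iota_{J_\iota}$ with $\iota\in\cI_0$, $0\le t\le m$. This cone does not depend on the completion.

Take a completion and put $z:=\sum_Bx_By_B$. Then $z\ne0$ by genericity, and $z$ lies in the plane $P:=\ker\pi$ by \eqref{dep}. By (C1), $u$ is an outer normal of $\cK$. The face $\cK\cap u^\perp$ is generated by $V$ and the vectors $s^\iota_{t^\iota_l}-s^\iota_{J_\iota}$, $l\ne p_\iota$, and it spans $u^\perp$. Since blocks have length at least two, some generator of $\cK$ has negative height. So this face is a facet.

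In each path of $\cI_0$, summation by parts with $x_0=x_{q+1}=0$ gives
$$\sum_{l=1}^qx_l(s_{t_l}-s_{t_{l-1}})=\sum_{l\ne p}(x_l-x_{l+1})(s_{t_l}-s_J).$$
By (C2), all coefficients on the right are positive. Thus $z$ is in the relative interior of the facet, and near $z$ the cone $\cK$ coincides with the half-space $\{\langle u,\cdot\rangle\le0\}$. Moreover, $P\not\subset u^\perp$, because $\pi$ maps the $(d+1)$-dimensional space $u^\perp$ onto $\R^d$. It follows that $z$ lies on the boundary of the two-dimensional convex cone $\cK\cap P$. This boundary consists of two rays.

The ray through $z$ determines $u$ as the only unit outer normal of $\cK$ at $z$. Then $u$ determines the times by (C1). Finally, the ray determines $x$, since the vectors $y_B$ are linearly independent.
\end{proof}

\section{Proofs}\label{proofs}

\subsection*{Proof of Proposition~\ref{count}}
Apply \eqref{average}, with $\Psi$ equal to the number of certificates that have the given times and marks on $\cI_1$. By Lemma~\ref{one}, the sum over $\rho$ equals the number of completions. It remains to use Lemma~\ref{two}. \qed

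\subsection*{Proof of Theorem~\ref{main}, Part 1}
Let $f_{k-1}(C_n)$ be the number of faces with $k$ vertices. By~\cite{KVZ2}, under \eqref{H} and for $1\le k\le d\le n$,
$$\E f_{k-1}(C_n)=\frac{2(k-1)!}{n!}\sum_{l\ge0}\stI{n+1}{d-2l}\stII{d-2l}{k},$$
where the brackets and braces are the Stirling numbers of the first and second kind. We use the standard identities
$$\sum_j\stI{n+1}{j}\stII{j}{k}=\frac{n!}{(k-1)!}\binom{n+1}{k},\qquad\sum_j(-1)^j\stI{n+1}{j}\stII{j}{k}=0,$$
and the bounds $\stI{n+1}{j}\le n!\,H_n^{j-1}/(j-1)!$ and $\stII{j}{k}\le k^j/k!$, where $H_n=\sum_{i\le n}1/i$. They give
$$\binom{n+1}{k}-\E f_{k-1}(C_n)=\frac{2(k-1)!}{n!}\sum_{l\ge1}\stI{n+1}{d+2l}\stII{d+2l}{k}\le2\sum_{j>d}\frac{(kH_n)^j}{j!}.$$
By assumption $kH_n\le d/e$, so the right-hand side is at most
$$\frac{2}{e-1}\cdot\frac{(d/e)^d}{d!}\le d^{-1/2}.$$
The claim follows by Markov's inequality. \qed

\subsection*{Proof of Theorem~\ref{main}, Part 2}
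We may assume that $d$ is large. We will need the following fact, proved in the Appendix. It says that a long stretch of an arbitrary walk dominates a much shorter one.

\begin{lem}\label{dominate}
Let $U_t$ and $U'_t$ be real random walks with the same atomless distribution of increments, and let $M,G,b$ be positive integers. Let $\ell$ be independent of $U$, with $\P(\ell=j)$ proportional to $1/j$ on $G<j\le2^bG$. Let $z$ be a random variable such that $(z,U')$ is independent of $(\ell,U)$. Then for every $K\ge1$,
$$\P\Bigl(|U_{\ell M}-z|\le K\max_{t\le M}|U'_t|\Bigr)\le C\,(K^2/G)^{1/3}.$$
\end{lem}

\medskip\noindent\emph{Step 1: parameters.}
Put
$$r:=\Bigl\lceil\sqrt{d/(k\log d)}\,\Bigr\rceil,\qquad\cI:=\{1,\dots,k\}\times\{1,\dots,r\},\qquad q:=\Bigl\lceil\frac{d+1}{kr}\Bigr\rceil.$$
Since $kr\le d$ for large $d$, we can choose integers $1\le q_{g,i}\le q$, $(g,i)\in\cI$, with sum $d+1$. Let $b$ be the least integer with $(b-1)\log2\ge q/e+1+\log q$, and put
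$$G:=d^{14},\qquad\cL:=\{G+1,\dots,2^bG\},\qquad m:=(d+1)2^bG,\qquad R:=md^2.$$
We have $\Lambda\ge(b-1)\log2$. The inequalities $q!\le e\sqrt q\,(q/e)^q$ and $e^v\le1+ev$, $0\le v\le1$, give $(q!)^{1/q}\le q/e+1+\log q$. As $(q!)^{1/q}$ increases with $q$, the numbers \eqref{w} satisfy
\begin{equation}\label{w1}
w_{g,i}\ge1\quad\text{for all }(g,i)\in\cI.
\end{equation}
Further, $\log(m+1)\le q/e+C\log d$. Hence $n_0:=kR(m+1)^r$ satisfies
$$\log n_0\le(r+1)\Bigl(\frac{d}{ekr}+C\log d\Bigr)\le\frac d{ek}+C\sqrt{\frac{d\log d}{k}}+C\log d.$$
So it suffices to show that, with probability at least $1-C/d$, the increments $X_1,\dots,X_{n_0}$ admit a vector $\xi$ as in Lemma~\ref{ascents}.

\medskip\noindent\emph{Step 2: the tree and the first moment.}
Append two independent standard Gaussian coordinates to each $X_t$. The resulting i.i.d.\ vectors $\hat X_t$ satisfy \eqref{H} in $\R^{d+2}$, so all the systems below are almost surely generic.

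Split $\{1,\dots,n_0\}$ into $k$ equal intervals, called \emph{groups}. Split each group into $R$ equal intervals, the \emph{windows of level $1$}. For $i\le r$, split each window of level $i$ into $m+1$ equal windows of level $i+1$. These are its \emph{children}, numbered $0,\dots,m$ from left to right. A window of level $i$ has $M_i:=(m+1)^{r+1-i}$ elements.

An \emph{address} $\omega$ selects in each group $g$ a chain of windows
$$I_{g,1}\supset I_{g,2}\supset\dots\supset I_{g,r+1}$$
of levels $1,\dots,r+1$. It defines a system with marks as follows. The steps of the path $(g,i)$ are the sums of $\hat X_t$ over the $m$ children of $I_{g,i}$ other than $I_{g,i+1}$, in their natural order. The mark is the number of the omitted child. Different paths of one address use disjoint sets of increments.

Let $W_\omega$ be the number of certificates for this system, and put $W:=\sum_\omega W_\omega$. The law of the system does not depend on $\omega$, and an address is specified by its $k$ windows of level $1$ and its marks. Therefore Proposition~\ref{count} with $\cI_0=\varnothing$ gives
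\begin{equation}\label{first}
\E W=4R^k\prod_{g,i}w_{g,i}.
\end{equation}

\medskip\noindent\emph{Step 3: the second moment.}
For addresses $\omega$ and $\omega'$, let $h_g\in\{0,\dots,r+1\}$ be the number of windows that their chains have in common in group $g$. If $h=(h_g)$ is zero, then $W_\omega$ and $W_{\omega'}$ are independent. Such pairs contribute at most $(\E W)^2$ to $\E W^2$.

Fix $\omega$ and $h\ne0$. In each group with $h_g\le r$, also fix the window $I'_{g,h_g+1}$ of $\omega'$ and call it \emph{fresh}. It can be chosen in at most $R$ ways if $h_g=0$, and in $m$ ways otherwise. Condition on the increments $\hat X_t$ outside the fresh windows and on the unordered collection of increments in each fresh window. The increments in the fresh windows then appear in independent uniformly random orders. We make three observations.
\begin{itemize}
\item The value of $W_\omega$ is determined. Indeed, a fresh window enters the system of $\omega$ either through its total sum or not at all.
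\item The paths of $\omega'$ in $\cI_0:=\{(g,i):i\le h_g\}$ are determined. They and their marks are the same for all $\omega'$ under consideration.
\item These $\omega'$ correspond bijectively to the choices of marks on $\cI_1:=\cI\setminus\cI_0$. The conditional joint law of the paths in $\cI_1$ does not depend on $\omega'$, and it is invariant under permutations of the steps within a path.
\end{itemize}
By Proposition~\ref{count}, the conditional expectation of the sum of $W_{\omega'}$ over these $\omega'$ is at most $4\prod_{\cI_1}w_{g,i}$. Now sum over the choices of fresh windows. By \eqref{w1} and \eqref{first},
$$\sum_{\omega'\text{ with given }h}\E W_\omega W_{\omega'}\le\E W_\omega\cdot\E W\cdot(m/R)^{\#\{g:\,h_g\ne0\}}.$$
Summing over $\omega$ and $h\neq 0$, and using $k(r+1)\le2d$, we get
\begin{equation}\label{var}
\frac{\Var W}{(\E W)^2}\le\Bigl(1+\frac{(r+1)m}{R}\Bigr)^k-1\le\frac Cd.
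\end{equation}

\medskip\noindent\emph{Step 4: from certificates to dependences.}
A certificate gives zero coefficients to the remainders, so it does not yet provide the vector $\xi$. We will correct it by a small perturbation.

Consider a certificate at an address $\omega$. For $i<r$, let $v_{g,i}\in\R^d$ be the sum of $X_t$ over the right remainder of the path $(g,i+1)$ minus the sum over its left remainder. Let $v_{g,r}$ be the single increment $X_t$ with $t\in I_{g,r+1}$.

Let $(\Delta_B)$ be the signed maximal minors of the $d\times(d+1)$ matrix with columns $Y_B$, so that $\sum_B\Delta_BY_B=0$. For blocks $a\ne B$ and $v\in\R^d$, let $\lambda_{aB}(v)$ be the value of $\Delta_B$ after $Y_a$ is replaced by $v$. The functional $\lambda_{aB}$ is linear and depends on neither $Y_a$ nor $Y_B$. It satisfies
\begin{equation}\label{cramer}
\sum_{B\ne a}\lambda_{aB}(v)Y_B=-\Delta_av,\qquad\lambda_{aB}(Y_a)=\Delta_B,\qquad\lambda_{aB}(Y_B)=-\Delta_a.
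\end{equation}
Put $\eta:=1/(8d)$. Call the certificate \emph{stable} if, for every path $(g,i)$, every block $a$ of this path, and all distinct blocks $B,B'\ne a$ of the system, the vector $v=v_{g,i}$ satisfies
\begin{align}
|\lambda_{aB}(v)|&\le\eta\,|\Delta_B|,\tag{S1}\\
|\lambda_{aB}(v)|&\le\eta\,|\Delta_B-\Delta_a|,\tag{S2}\\
|\lambda_{aB}(v)-\lambda_{aB'}(v)|&\le\eta\,|\Delta_B-\Delta_{B'}|,\tag{S3}
\end{align}
and if, in addition,
\begin{equation}
|\Delta_a|\le\eta\,|\Delta_B|\quad\text{whenever $i<r$ and $B$ is a block of the path }(g,i+1).\tag{S4}
\end{equation}

We claim that a stable certificate yields the required $\xi$. Rescale $x$ by a positive factor so that $x=\pm\Delta$. In each path $(g,i)$ take a block $a$ with the largest $|x_a|$, and put
$$\theta_{g,i}:=2|x_a|,\qquad\delta^{g,i}_a:=0,\qquad\delta_B^{g,i}:=2\sgn(\Delta_a)\,\lambda_{aB}(v_{g,i})\quad(B\ne a).$$
By \eqref{cramer}, the vector $x':=x+\sum_{g,i}\delta^{g,i}$ satisfies
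\begin{equation}\label{corrected}
\sum_Bx'_BY_B+\sum_{g,i}\theta_{g,i}v_{g,i}=0.
\end{equation}
There are $kr\le d$ perturbations. By (S1)--(S3), together they change each $x_B$, and each difference $x_B-x_{B'}$, by at most a quarter of its absolute value. So $x'$ satisfies (C2). Using (S4) as well, we get
\begin{equation}\label{nested}
|x'_B|\le\theta_{g,i}\ \text{ for $B$ in the path }(g,i),\qquad\theta_{g,i}\le|x'_B|\ \text{ for $B$ in the path }(g,i+1).
\end{equation}
Define $\xi_t$ to be
\begin{itemize}
\item $x'_B$ on the increments that make up the block $B$;
\item $-\theta_{g,i}$ on the left and $\theta_{g,i}$ on the right remainder of the path $(g,i+1)$, for $i<r$;
\item $\theta_{g,r}$ on $I_{g,r+1}$;
\item zero elsewhere.
\end{itemize}
Then $\xi\ne0$, and \eqref{corrected} reads $\sum\xi_tX_t=0$. By (C2) and \eqref{nested}, within the group $g$ the sequence $\xi$ is non-positive and non-increasing before $I_{g,r+1}$. From $I_{g,r+1}$ on, it is non-negative and non-increasing. Hence $0,\xi_1,\dots,\xi_{n_0},0$ increases at no more than $k$ places, which proves the claim.

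\medskip\noindent\emph{Step 5: most certificates are stable.}
Let $W^\circ$ be the total number of unstable certificates. Apply \eqref{average} with $\cI_0=\varnothing$, conditionally on the increments $v_{g,r}$, which are independent of the system. By Lemmas~\ref{one} and~\ref{two}, a frame yields exactly four certificates. Their block sums are the sums over the standard blocks, and their remainders come from cutting the standard remainders. Therefore
$$\E W^\circ\le\E W\cdot\P^*(\mathcal B),$$
where $\mathcal B$ is the event that one of (S1)--(S4) fails for the standard blocks and some cuts of the standard remainders.

Under $\P^*$, the pairs formed by the length of a standard block and its sum are independent. If $a$ is a block of the path $(g,i)$, then $Y_a$ is distributed as $S_{\ell M}$, where $M=M_{i+1}$ and $\ell$ has the law \eqref{lengths}. The whole path $(g,i+1)$ involves fewer than $M$ increments.

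Fix one of the inequalities for this block $a$. By \eqref{cramer}, its failure implies
\begin{equation}\label{failure}
|\lambda(Y_a)-z|\le24d\max_{t\le M}|\lambda(S'_t)|,
\end{equation}
with the following choices.
\begin{itemize}
\item We take $\lambda=\lambda_{aB}-\lambda_{aB'}$ for (S3), and $\lambda=\lambda_{aB}$ in the other cases.
\item We take $z=\Delta_a$ for (S2), and $z=0$ in the other cases.
\item For (S1)--(S3), $S'$ is the walk formed by the increments in the standard remainder of the path $(g,i+1)$, or by the single increment $v_{g,r}$ if $i=r$. For (S4), it is formed by the increments in $B$. In all cases it is extended to length $M$ by new independent increments.
\end{itemize}
Here we used that $|\lambda(v_{g,i})|\le3\max_{t\le M}|\lambda(S'_t)|$ for every cut.

In each case $S'$ is independent of $\lambda$, and $(\ell,Y_a)$ is independent of $(\lambda,z,S')$. Moreover, $\lambda\ne0$ almost surely, because the minors $\Delta_B$ are non-zero and distinct. Given $\lambda$, the variable $\lambda(X_1)$ has no atoms by \eqref{H}. By Lemma~\ref{dominate}, the probability of \eqref{failure} is at most $C(d^2/G)^{1/3}=Cd^{-4}$. There are at most $4(d+1)^3$ inequalities, so
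\begin{equation}\label{unstable}
\E W^\circ\le\frac Cd\,\E W.
\end{equation}

By \eqref{var}, \eqref{unstable} and the inequalities of Chebyshev and Markov, we have $W^\circ<\frac12\E W<W$ with probability at least $1-C/d$. On this event there is a stable certificate. Step~4 and Lemma~\ref{ascents} complete the proof. \qed

\subsection*{Proof of Theorem~\ref{gauss}}
Put $L:=\log(N/d)$. We may take $k=\lceil(1+\eps)d/(2eL)\rceil$, so that $k\to\infty$ and $k=o(d)$. Split the points into three sets of size at least $\lfloor N/3\rfloor$. We will find $k$ points of the first set whose average lies in the convex hull of the other two sets. This gives the required vector $c$. Below, ``w.h.p.'' means with probability tending to one.

\medskip\noindent\emph{Step 1: a short average.}
In the first set choose $k$ disjoint groups of $m:=\lceil N/d\rceil$ points each. Note that $m^k\ge e^{d/(2e)}$. For each choice $\omega$ of one point from every group, let $Y_\omega$ be the sum of the chosen points divided by $\sqrt k$. Let $Z$ be the number of $\omega$ with $|Y_\omega|^2\le d/e$. By Cram\'er's theorem for the $\chi^2$ distribution,
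$$\E Z=m^ke^{-d/(2e)+o(d)}.$$

Suppose that $\omega$ and $\omega'$ share $tk$ points. Then $|Y_\omega|^2+|Y_{\omega'}|^2$ is distributed as $(1+t)Q+(1-t)Q'$, where $Q$ and $Q'$ are independent $\chi^2_d$ variables. Put $s:=(1-t)/(1+t)$. The exponential Markov inequality with parameter $(e-1)/(2(1+t))$ gives
$$\P\bigl(|Y_\omega|^2+|Y_{\omega'}|^2\le2d/e\bigr)\le\exp\Bigl(-\frac{(2-t)d}{2e}-\frac d2\,\psi(s)\Bigr),$$
where
$$\psi(s):=\log\bigl(1+(e-1)s\bigr)-\Bigl(1-\frac1e\Bigr)s-\frac{2s}{e(1+s)}.$$
We have $\psi(0)=\psi(1)=0$. On $[0,1]$ it holds that $s+\frac1{e-1}\le\frac45(1+s)$, whence
$$\psi''(s)=-\Bigl(s+\frac1{e-1}\Bigr)^{-2}+\frac4{e(1+s)^3}\le\frac{4/e-25/16}{(1+s)^2}<0.$$
So $\psi\ge0$ on $[0,1]$. Since $m^k\ge e^{d/(2e)}$, it follows that
$$\E Z^2\le m^k\sum_{j=0}^k\binom kjm^{k-j}e^{-(2-j/k)d/(2e)}\le2^km^{2k}e^{-d/e}.$$
Therefore $\P(Z>0)\ge(\E Z)^2/\E Z^2\ge e^{-o(d)}$.

We boost this probability by concentration, as in Frieze~\cite{Frieze}. The variable $F:=\min_\omega|Y_\omega|$ is a $1$-Lipschitz function of the entries of $A$, and $\P(F\le\sqrt{d/e})\ge e^{-o(d)}$. Gaussian concentration gives first $\E F\le(1+o(1))\sqrt{d/e}$, and then the same bound for $F$ w.h.p. Thus w.h.p.\ the average $y$ of some $k$ points of the first set satisfies
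$$|y|^2\le(1+o(1))\frac{d}{ek}\le(1+o(1))\frac{2L}{1+\eps}.$$

\medskip\noindent\emph{Step 2: approximation from the second set.}
Condition on $y$ and put $\hat y:=y/|y|$. Fix $\beta$ with $1/(1+\eps)<\beta<1$. The number of points $X$ of the second set with $\langle X,\hat y\rangle\ge\sqrt{2\beta L}$ is binomial, with mean at least $d\,e^{(1-\beta)L}/(C\sqrt L)$. Since $L\to\infty$, w.h.p.\ there are at least $d$ such points.

The average of the first $d$ of them has the form $\bar X=\mu\hat y+\zeta$, where $\mu\ge\sqrt{2\beta L}$. The vector $\zeta$ is centered Gaussian in $\hat y^\perp$, with variance $1/d$ in each direction. So w.h.p.\ $|\zeta|\le2$ and $\tau:=|y|/\mu\le\tau_0$, for a constant $\tau_0<1$ depending only on $\eps$ and $\beta$. Then
$$y=\tau\bar X+(1-\tau)\zeta',\qquad\zeta':=-\frac{\tau\zeta}{1-\tau},\qquad|\zeta'|\le r_0:=\frac2{1-\tau_0}.$$

\medskip\noindent\emph{Step 3: correction from the third set.}
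The half-spaces $\{z:\langle z,u\rangle>r_0\}$, $|u|=1$, all have the same positive Gaussian measure, which does not depend on $d$. Half-spaces in $\R^d$ form a class of Vapnik--Chervonenkis dimension $d+1$, and $N/d\to\infty$. By the uniform law of large numbers of~\cite{VC}, w.h.p.\ each of them contains a point of the third set. The convex hull of this set then contains the centered ball of radius $r_0$, and in particular $\zeta'$. Hence $y$ lies in the convex hull of the second and third sets. \qed

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{dominate}]
We may assume that $p:=(K^2/G)^{1/3}<1$. Since $U_M$ has no atoms, there is an $\alpha>0$ with $\P(|U_M|>\alpha)=p$. Montgomery-Smith's maximal inequality~\cite{MS} states that for arbitrary i.i.d.\ increments,
$$\P\Bigl(\max_{t\le M}|U'_t|>30\alpha\Bigr)\le9\,\P(|U_M|>\alpha)=9p.$$
It therefore suffices to show that $\P(|U_{\ell M}-z|\le30K\alpha)\le Cp$ for every deterministic $z$.

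We use Esseen's Fourier method. The function
$$v\mapsto\int_{-1}^1(1-|\theta|)e^{i\theta v}\,d\theta=\frac{2(1-\cos v)}{v^2}$$
is non-negative on $\R$ and exceeds $1/2$ on $[-1,1]$. Put $\varphi(\theta):=\E e^{i\theta U_M/\alpha}$. For a positive integer $L$, the modulus of $\sum_{j=1}^{2L}\varphi^j$ is at most $\min(2L,2/|1-\varphi|)$. Hence
$$\sum_{j=1}^{2L}\P(|U_{jM}-z|\le\alpha)\le2\int_{-1}^1\Bigl|\sum_{j=1}^{2L}\varphi(\theta)^j\Bigr|\,d\theta\le8\int_{-1}^1\frac{d\theta}{1/L+1-\operatorname{Re}\varphi(\theta)}.$$
Let $T$ have the law of $|U_M|/\alpha$ conditioned to exceed $1$. Then $1-\operatorname{Re}\varphi(\theta)\ge p\,\E(1-\cos\theta T)$. The interval $[-T,T]$ is covered by at most $2T$ periods of the cosine. By Jensen's inequality, the last integral is at most
$$\E\int_{-1}^1\frac{d\theta}{1/L+p(1-\cos\theta T)}\le2\int_0^{2\pi}\frac{d\theta}{1/L+p(1-\cos\theta)}\le4\pi\sqrt{\frac L{2p}}.$$

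Now condition on the dyadic range $L<\ell\le2L$ containing $\ell$, where $L\in\{G,2G,\dots,2^{b-1}G\}$. Each value of $\ell$ in this range has conditional probability at most $2/L$. An interval of radius $30K\alpha$ is covered by at most $31K$ intervals of radius $\alpha$. Consequently,
$$\P(|U_{\ell M}-z|\le30K\alpha)\le\frac{CK}{\sqrt{pG}}=Cp.\qedhere$$
\end{proof}

\end{document}
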